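\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\inl}{in}
\DeclareMathOperator{\outl}{out}

\title{A Short Proof of an Improved Upper Bound for Oriented Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented diameter of a graph is the least diameter of a digraph obtained by directing its edges. Let $f(d)$ be its largest value over the $2$-edge connected graphs of diameter $d$. Babu, Benson, Rajendraprasad and Vaka [DAM, 2021] improved the bound $f(d)\le 2d^2+2d$ of Chv\'atal and Thomassen [JCTB, 1978] to $1.373d^2+6.971d-1$, and recent work has shown that $f(d)=\frac12d^2+O(d)$. We give a short self-contained proof of the bound of Babu et al., in the stronger form $f(d)\le\min\{2d^2+2d,\ \frac12d^2+9d+4\}$. The proof repeats a single step, which colours the branches of a spanning forest with two colours and directs one colour outwards and the other inwards. The same step also yields their second result, $f(4)\le 21$.
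\end{abstract}

\section{Introduction}

To \emph{orient} a graph is to choose a direction for each of its edges. The orientation is \emph{strong} if every vertex can reach every other along a directed path. Robbins \cite{R} showed in 1939 that a strong orientation exists exactly when the graph is \emph{$2$-edge connected}, that is, connected and without bridges. Chv\'atal and Thomassen \cite{CT} asked how much the distances must grow in such an orientation.

We need a little notation. All graphs are finite. We write $d_G(u,v)$ for the length of a shortest path from $u$ to $v$, where paths are directed if $G$ is. The \emph{diameter} is the largest of these distances. The \emph{oriented diameter} $\vec d(G)$ is the least diameter of an orientation of $G$. It is $0$ for a single vertex and $\infty$ if no orientation is strong. A vertex set $S$ is \emph{$k$-step dominating} if every vertex is within distance $k$ of $S$, and $G[S]$ is the subgraph induced by $S$. For $d\ge1$, let $f(d)$ be the maximum of $\vec d(G)$ over the $2$-edge connected graphs $G$ of diameter $d$.

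\begin{theorem}[\cite{CT}]\label{thm:CT}
$\frac12d^2+d\le f(d)\le 2d^2+2d$.
\end{theorem}

The upper bound was first improved by Babu, Benson, Rajendraprasad and Vaka.

\begin{theorem}[\cite{BBRV}]\label{thm:BBRV}
$f(d)\le 1.373d^2+6.971d-1$.
\end{theorem}

Their proof builds a \emph{core}, a strongly oriented subgraph of small diameter that is close to every vertex, and then extends its orientation by the method of \cite{CT}. The resulting estimate is balanced against a second one, which is good when every edge lies on a short cycle. Ai, Lei and Ren \cite{ALR} later reduced the leading coefficient to $1$.

Two papers of October 2026 reached the optimal coefficient by finding $\floor{d/2}$-step dominating cores. Ai, Feng, Lei and Ren \cite{AFLR} obtained $\frac12d^2+7d$ from a tree decomposition, the Helly property and an overlay of two oriented families of cycles. Chen, Lin, Wang and Zheng \cite{CLWZ} obtained $\ceil{d^2/2}+6d$. They split the vertices according to the nearer of two vertices at distance $d$, take a block in a union of shortest paths, reverse one path and estimate distances with a potential function. Both proofs end with the extension theorem of Chv\'atal and Thomassen, which is quoted in \cite{CLWZ} and reproved with overlapping shortest ears in \cite{AFLR}. A much longer joint paper \cite{joint} proves $f(d)\le\ceil{d^2/2}+d+18$.

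For small diameters, $f(2)=6$ \cite{CT} and $f(3)=9$ \cite{KLW,WC}. Babu et al.\ also proved $f(4)\le21$, which does not follow from any of the general bounds above. This has since been lowered to $18$ \cite{LWY} and to $16$ \cite{FLLR}.

\subsection*{Our Results}

Section~2 contains a complete proof of Theorem~\ref{thm:BBRV}, in a stronger form (Theorem~\ref{thm:main}). The point is that building the core and extending its orientation are \emph{the same operation}, applied to different spanning forests. One elementary lemma therefore does both jobs. We use no contraction, blocks, path reversal, potential function or tree decomposition, and we assume no earlier theorem. Section~3, which is not needed for Theorem~\ref{thm:BBRV}, applies the same operation to prove $f(4)\le21$ (Theorem~\ref{thm:four}).

What we offer is a simpler argument; our linear term is larger than those in \cite{AFLR,CLWZ,joint}. Several ideas are borrowed. The plan of extending a core is from \cite{BBRV}, and the statement of Lemma~\ref{lem:extend} is essentially from \cite{CT}. The partition in Section~\ref{sec:core} and its domination estimate are due to \cite{CLWZ}. A core made of cycles through one edge of such a cut appears in \cite[Section~2]{joint}, where that edge lies on a prescribed shortest path; here any edge of the cut will do. Labelled branches of a tree are used to direct cycles in \cite[Section~3]{AFLR}, and coloured shortest-path trees appear in \cite[Section~3]{joint}. The separate estimates for the two directions in our Section~3 are in the spirit of the asymmetric lemma of \cite{BBRV}.

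\section{Orienting Graphs of Diameter $\boldsymbol{d}$}

Let $G$ be a $2$-edge connected graph and $S$ a non-empty set of vertices. A spanning forest $F$ of $G$ is \emph{rooted at $S$} if each of its trees contains exactly one vertex of $S$, its \emph{root}. The \emph{depth} of a vertex is its distance in $F$ from its root, and the \emph{height} of $F$ is the largest depth. A \emph{branch} is a component of $F-S$, and its \emph{top} is its unique vertex of depth $1$. Breadth-first search from $S$ gives a \emph{shortest-path forest}, in which every depth equals the distance from $S$ in $G$.

\subsection{Algorithm {\sc Ears}}

\emsec{Input:} A spanning forest $F$ of height at most $h$ rooted at $S$, with each branch coloured red or blue.

\emsec{Output:} An oriented subgraph $\vec H$ of $G$.

\emsec{Terminology:} The vertices of $S$ are white, and the colours are ordered red, white, blue. A \emph{link} is an edge outside $F$ whose ends have different colours.

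\emsec{Construction:} For each link $xy$, where $x$ has the earlier colour, walk in $F$ from the root of $x$ to $x$, cross to $y$, and walk in $F$ from $y$ to its root. This directed walk is the \emph{ear} of $xy$. Let $\vec H$ consist of the vertices of $S$ and all the ears.

\subsubsection*{Distances in $\boldsymbol{\vec H}$}

The end $x$ is never blue and the end $y$ is never red. So an ear traverses an edge of $F$ away from the root if its deeper end is red, and towards the root if its deeper end is blue. Each link lies only on its own ear. Hence no edge receives two directions, and no edge of $G[S]$ receives any.

An ear starts and ends in $S$ and has at most $2h+1$ edges. Thus every vertex of $\vec H$ can reach $S$, and can be reached from $S$, in at most $2h$ steps. Adding an optimal orientation of $G[S]$, and directing unused edges arbitrarily, gives the following.

\begin{lemma}\label{lem:ears}
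The output of {\sc Ears} satisfies $\vec d(G[V(\vec H)])\le \vec d(G[S])+4h$.
\end{lemma}

\subsubsection*{Domination by $\boldsymbol{\vec H}$}

\begin{lemma}\label{lem:extend}
If $S$ is $k$-step dominating, then $\vec d(G)\le \vec d(G[S])+2k(k+1)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $S=V(G)$. For $k\ge1$, take a shortest-path forest $F$ rooted at $S$, colour its branches so as to maximise the number of links, and run {\sc Ears} with $h=k$.

Exactly one edge of $F$ leaves a given branch. It is not a bridge, so some edges outside $F$ also leave the branch. One of them is a link, since otherwise switching the colour of the branch would turn them all into links and destroy none. The ear of this link passes through the top of the branch. So $\vec H$ contains every top, and $V(\vec H)$ is $(k-1)$-step dominating. By induction and Lemma~\ref{lem:ears},
\[
\vec d(G)\le \vec d(G[S])+4k+2(k-1)k=\vec d(G[S])+2k(k+1).\qedhere
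\]
\end{proof}

\subsection{A $\boldsymbol{\floor{d/2}}$-Step Dominating Core}\label{sec:core}

\begin{lemma}\label{lem:core}
If $G$ has diameter $d\ge1$, then it has a $\floor{d/2}$-step dominating set $D$ with $\vec d(G[D])\le 8d+4$.
\end{lemma}

\begin{proof}
Take vertices $a,b$ at distance $d$ and a shortest-path forest rooted at $\{a,b\}$. Its two trees have height at most $d$; call their vertex sets $A\ni a$ and $B\ni b$. Join the trees by any edge $pq$ of $G$ with $p\in A$ and $q\in B$, and root the resulting spanning tree at $p$. Its height is at most $2d+1$, and $B$ is a branch with top $q$.

Colour $B$ blue and the other branches red, run {\sc Ears} with $S=\{p\}$, and put $D=V(\vec H)$. By Lemma~\ref{lem:ears}, $\vec d(G[D])\le 8d+4$. Every $A$--$B$ edge other than $pq$ is a link. There is at least one, because $pq$ is not a bridge, and its ear contains $q$. So $D$ contains both ends of every $A$--$B$ edge.

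Let $v\in A$; the case $v\in B$ is symmetric. A shortest $v$--$b$ path uses an $A$--$B$ edge, and so contains a vertex $x\in A\cap D$. As $x\in A$, we have $d\le d_G(a,x)+d_G(x,b)\le 2d_G(x,b)$. Therefore $d_G(v,x)=d_G(v,b)-d_G(x,b)\le d/2$.
\end{proof}

\subsection{The General Upper Bound}

\begin{theorem}\label{thm:main}
For every $d\ge1$,
\[
f(d)\le\min\left\{2d^2+2d,\ \tfrac12d^2+9d+4\right\}\le 1.373d^2+6.971d-1 .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:extend} to a single vertex with $k=d$, and to the set of Lemma~\ref{lem:core} with $k=\floor{d/2}$. This gives the two terms of the minimum. For $d=1,2,3$, the first term equals $4,12,24$, while the right-hand side exceeds $7,18,32$. For $d\ge4$, the right-hand side exceeds the second term by $d(0.873d-2.029)-5\ge 0.852$.
\end{proof}

\section{Orienting Graphs of Diameter $\boldsymbol{4}$}

In this section $G$ is $2$-edge connected with diameter $4$. Fix a shortest path $apzqb$ between two vertices at distance $4$. Let $M$ be the set of vertices at distance $2$ from both $a$ and $b$, so that $z\in M$. If $\{z\}$ is $2$-step dominating, then $\vec d(G)\le12$ by Lemma~\ref{lem:extend}. We assume from now on that it is not.

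\subsection{A $\boldsymbol{1}$-Step Dominating Oriented Subgraph}\label{sec:first}

Build a shortest-path forest $F_0$ rooted at $\{a,b\}$, breaking ties in favour of $a$. That is, a non-root vertex $v$ takes as its parent a neighbour closer to $a$ if $d_G(v,a)\le d_G(v,b)$, and a neighbour closer to $b$ otherwise. The parent then falls under the same case as $v$. So the tree of $b$ consists of the vertices strictly nearer to $b$, and has height at most $3$.

Delete the edge from each vertex of $M$ to its parent, and let $A\ni a$ and $B\ni b$ be the vertex sets of the resulting trees that contain $a$ and $b$. Then add the edges $pz$ and $qz$. This gives a forest $F$ rooted at $M$. Two of its branches are $A$ and $B$, with tops $p$ and $q$. We call the other branches \emph{small}; their vertices have depth $1$ or $2$ in $F$, and depth $3$ or $4$ in $F_0$.

Colour $A$ red and $B$ blue, colour the small branches so as to maximise the number of links, and let $\vec H$ be the output of {\sc Ears}. As in the proof of Lemma~\ref{lem:extend}, $\vec H$ contains the top of every small branch. Each $m\in M\setminus\{z\}$ is joined by links to a child of $a$ and to a child of $b$ in $F_0$. The ears of these links give
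\begin{equation}\label{eq:M}
d_{\vec H}(p,m)\le3\quad\text{and}\quad d_{\vec H}(m,q)\le3 .
\end{equation}
Let $W$ consist of $M$, the tops of all branches and the ends of all links.

\begin{lemma}\label{lem:W}
The set $W$ is $1$-step dominating and lies in $V(\vec H)$. Moreover, $\vec H$ contains the path $q\to z\to p$, and $d_{\vec H}(p,q)\le10$.
\end{lemma}

\begin{proof}
Every vertex outside $M\cup B$ is at distance at least $3$ from $b$. Let $v\in A$, and let $v,v',v''$ begin a shortest $v$--$b$ path. Then $v''\in M\cup B$ and $d_G(v',b)\le3$. Hence $v'$ is either the top of a small branch or an end of an edge from $A$ to $M\cup B$. Such an edge is $pz$ or a link, so $v'\in W$. The same argument applies to $v\in B$, with $a,A$ and $b,B$ exchanged. A vertex in a small branch is its top or a neighbour of its top. Thus $W$ is $1$-step dominating.

If $M=\{z\}$ and no edge joins $A$ to $B$, this argument puts every vertex within distance $2$ of $z$, contrary to our assumption. So either \eqref{eq:M} gives $d_{\vec H}(p,q)\le6$, or the ear of an $A$--$B$ link gives $d_{\vec H}(p,q)\le5+1+4$. In both cases ears pass through $A$ and $B$, so $\vec H$ contains $q\to z\to p$, and $W\subseteq V(\vec H)$.
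\end{proof}

\subsection{Orienting the Remaining Edges}\label{sec:second}

Call the vertices not in $\vec H$ \emph{outer}. For each outer vertex choose one edge to $W$, its \emph{stalk}. Recolour $W$ white, and let the other vertices of $\vec H$, which all lie in $A\cup B$, keep their colours. Recolour the outer vertices red or blue so as to maximise the number of non-stalk edges whose ends differ in colour. Every outer vertex is incident with a non-stalk edge, since it has degree at least $2$. By maximality, it is incident with one whose ends differ in colour.

Direct the stalks towards the red outer vertices and away from the blue ones. Direct every non-stalk edge that has an outer end, and whose ends differ in colour, from the earlier colour to the later one. Keep the arcs of $\vec H$ and direct all other edges arbitrarily. Call this orientation $\vec G$.

\subsection{The Upper Bound for Diameter $\boldsymbol{4}$}

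\begin{theorem}\label{thm:four}
$f(4)\le21$.
\end{theorem}

\begin{proof}
Give each vertex $v$ the two labels
\begin{align*}
\outl(v)&=\min\{d_{\vec G}(v,q)+1,\ d_{\vec G}(v,z)+4,\ d_{\vec G}(v,p)+8\},\\
\inl(v)&=\min\{d_{\vec G}(p,v)+1,\ d_{\vec G}(z,v)+4,\ d_{\vec G}(q,v)+8\}.
\end{align*}
Then $d_{\vec G}(u,v)\le\outl(u)+\inl(v)$. Indeed, let the two minima be attained at $s,t\in\{p,z,q\}$. If $s=t$, or if $s$ precedes $t$ on $q\to z\to p$, then $d_{\vec G}(s,t)\le2$ and the two constants sum to at least $2$. Otherwise $d_{\vec G}(s,t)\le11$ by Lemma~\ref{lem:W}, and they sum to at least $12$. It therefore suffices to prove the following bounds.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$v$ & in $W$ & in $A\cap V(\vec H)$ & in $B\cap V(\vec H)$ & outer\\\hline
$\outl(v)\le$ & 8 & 11 & 6 & 10\\\hline
$\inl(v)\le$ & 8 & 6 & 10 & 10\\\hline
\end{tabular}
\end{center}
We use repeatedly that $\inl(v)\le\inl(u)+1$ and $\outl(u)\le\outl(v)+1$ for every arc $u\to v$.

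Consider first the vertices of $\vec H$, with the colours of Section~\ref{sec:first}. By \eqref{eq:M} and the definition, both labels are at most $4$ on $M$. An ear reaches each of its red vertices within $5$ steps from $p$ or within $2$ steps from $M$. So $\inl\le6$ on red and white vertices, and likewise $\outl\le6$ on blue and white vertices. Hence both labels are at most $7$ on the ends of links. The top of a small branch is an end of a link or is next to one on an ear, so its labels are at most $8$. The labels of $p$ and $q$ are at most $8$ by definition. This proves the column for $W$.

A vertex of $A\cap V(\vec H)$ other than $p$ lies on the $F_0$-path from $a$ to an end of a link, and reaches that end along its ear in at most $4$ steps. So $\outl\le 4+7$ on $A\cap V(\vec H)$. Similarly $\inl\le 7+3$ on $B\cap V(\vec H)$, as the tree of $b$ has height at most $3$.

Finally, use the colours of Section~\ref{sec:second}. The stalks give $\inl\le9$ on red outer vertices and $\outl\le9$ on blue outer vertices. A red outer vertex has an arc to a vertex that lies in $W$, lies in $B\cap V(\vec H)$, or is blue and outer. In each case that vertex has $\outl\le9$. So $\outl\le10$ on red outer vertices, and symmetrically $\inl\le10$ on blue ones. Thus $\vec G$ has diameter at most $11+10=21$.
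\end{proof}

\end{document}
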